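\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}

\title{The exact minimum for the sum of a set and its dilate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cilleruelo, Silva and Vinuesa conjectured that $|A+k\cdot A|\geq (k+1)|A|-\lceil k(k+2)/4\rceil$ for every positive integer $k$ and every sufficiently large finite set $A\subset\ZZ$. This was known when $k$ is a prime power or a product of two primes and $|A|\geq (k-1)^2k!$. We prove the conjecture for all $k$ and all sets with $|A|\geq\exp(C\log^2k)$, a range that is optimal up to the absolute constant $C$. We also find the extremal sets and obtain a covering statement in the spirit of Freiman's $3|A|-4$ Theorem.
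\end{abstract}

\section{Introduction}

For a finite set $A\subset\ZZ$ and an integer $k$, write $k\cdot A=\{ka:a\in A\}$ for the \emph{dilate} of $A$ by $k$, so that
\begin{equation}
A+k\cdot A=\{a+ka':a,a'\in A\}.
\end{equation}
We are interested in how small this set can be when $|A|$ is given. For $k=\pm1$ the minimum is $2|A|-1$ and it is attained by arithmetic progressions. For $k=2$ it is $3|A|-2$, see \cite{HP02,N08}. For larger $k$ a suitable union of about $k/2$ progressions does better than a single one. Cilleruelo, Silva and Vinuesa~\cite{CSV10} settled the case $k=3$ and conjectured that
\begin{equation}\label{eq:conj}
|A+k\cdot A|\geq (k+1)|A|-\left\lceil \frac{k(k+2)}{4}\right\rceil
\end{equation}
for every $k\geq1$, provided that $|A|$ is large in terms of $k$.

Cilleruelo, Hamidoune and Serra~\cite{CHS09} proved \eqref{eq:conj} for prime $k$ and described the cases of equality. Du, Cao and Sun~\cite{DCS14} proved it for prime powers and for products of two primes, assuming $|A|\geq(k-1)^2k!$. For general $k$, Bukh~\cite{B08} obtained the main term, and Balog and Shakan~\cite{BS14} showed that $|A+k\cdot A|\geq(k+1)|A|-k!$. There are now far-reaching versions of these last two results for algebraic dilates and for linear transformations, due to Conlon and Lim~\cite{CL22,CL25} and to Yan~\cite{Y26}. They concern the main term and the order of the error, whereas \eqref{eq:conj} asks for its exact value.

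We prove the conjecture for every $k$, negative values included, and determine the minimum for every large cardinality. Note that $\lceil k(k+2)/4\rceil=\lfloor (k+1)^2/4\rfloor$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $k$ and $n$ with $q=|k|\geq2$ and $n\geq\exp(C\log^2q)$. Every set $A$ of $n$ integers satisfies
\begin{equation}\label{eq:main}
|A+k\cdot A|\geq(q+1)n-\left\lfloor \frac{(q+1)^2}{4}\right\rfloor .
\end{equation}
Equality holds if and only if $A$ is an affine image of $\{0,\dots,r-1\}+q\cdot\{0,\dots,a\}$ for some $a$ and some $r\in\{\lfloor (q+1)/2\rfloor,\lceil (q+1)/2\rceil\}$. Moreover, if $b_r$ denotes the remainder of $n-1$ on division by $r$, then
\begin{equation}\label{eq:exact}
\min_{|A|=n}|A+k\cdot A|=(q+1)n-q-\max_{1\leq r\leq q}(q-r)\,b_r .
\end{equation}
\end{theorem}

The requirement on $n$ can be weakened only in the value of $C$, see Example~\ref{ex:threshold}. We derive Theorem~\ref{thm:main} from a covering statement. Say that $A$ is in \emph{normal form} if $\min(A)=0$ and $\gcd(A)=1$.

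\begin{theorem}\label{thm:cover}
Let $k$, $q$ and $n$ be as in Theorem~\ref{thm:main}. Let $A$ be a set of $n$ integers in normal form that meets exactly $r$ residue classes modulo $q$. If $|A+k\cdot A|\leq(q+1.005)\,n$, then
\begin{equation}
\max(A)\leq\frac{|A+k\cdot A|-|A|}{r}.
\end{equation}
\end{theorem}

Putting $k=r=1$ in this conclusion gives that of Freiman's $3|A|-4$ Theorem. For $k=2$, a covering result valid in the wider range $|A+2\cdot A|<4|A|-4$ is due to Freiman, Herzog, Longobardi, Maj and Stanchescu~\cite{FHLMS14}.

Our strategy is modelled on the work of Candela, Serra and Spiegel~\cite{CSS20} on Freiman's theorem modulo a prime. They single out a part of the set and cover it by means of modular reduction. They then confine the remaining elements, since a stray one would add a whole new translate to the sumset. The resulting covering is crude, but it is good enough for an exact statement to take over. We do the same with one residue class of $A$ modulo $q$ as the distinguished part, and we finish with the reduction modulo $\max(A)$ of Lev and Smeliansky~\cite{LS95}.

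The difficulty is to find a suitable class. It should meet all $q$ of its lifts modulo $q^2$, a property that is also central in \cite{BS14,CHS09,DCS14}, and it should contribute no more than its share to $A+k\cdot A$. Where \cite{CSS20} uses a large Fourier coefficient, we use entropy. This yields a modulus $m$, possibly very large, at which $A$ is well distributed. Kneser's theorem then takes us from $m$ down to $q$, whatever the factorization of $q$.

\bigskip

\noindent{\bf Outline.} \emph{Section~\ref{sec:prelim}} collects the sumset and entropy estimates that we need and constructs the modulus $m$. Both theorems are proved in \emph{Section~\ref{sec:proof}}. In \emph{Section~\ref{sec:remarks}} we discuss their sharpness and give a consequence modulo a prime.

\section{Preliminaries}\label{sec:prelim}

Throughout we write $q=|k|\geq2$, $n=|A|$, $S=A+k\cdot A$ and $c=1/200$. Logarithms are natural. An affine change of $A$ alters neither $n$ nor $|S|$. We will be working under the hypothesis
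\begin{equation}\label{eq:hyp}
|S|\leq(q+1+c)\,n\qquad\text{and}\qquad n\geq\exp(C\log^2q),
\end{equation}
where $C$ is a sufficiently large absolute constant. In particular $n\geq(q/c)^{10}$, which we use to absorb lower order terms.

\subsection{Sumset Estimates}

Finite non-empty sets $U,V\subset\ZZ$ satisfy $|U+V|\geq|U|+|V|-1$. If $U$ meets $N$ classes modulo some integer and $V$ lies in a single class, then applying this to each class of $U$ gives
\begin{equation}\label{eq:classes}
|U+V|\geq|U|+N(|V|-1).
\end{equation}
We also need two classical results.

\begin{theorem}[Kneser~\cite{K53}]\label{thm:kneser}
Let $\mA,\mB$ be non-empty subsets of a finite abelian group and let $K$ be the stabilizer of $\mA+\mB$. Then $|\mA+\mB|\geq|\mA+K|+|\mB+K|-|K|$.
\end{theorem}

\begin{theorem}[Lev and Smeliansky~\cite{LS95}]\label{thm:LS}
Let $U\subset\ZZ$ be in normal form with $\max(U)=\ell$, and let $0\in V\subset\{0,\dots,\ell\}$. Then $|U+V|\geq\min(\ell+|V|,\ |U|+2|V|-3)$.
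\end{theorem}

\subsection{Entropy Estimates}

All random variables take finitely many values, and $H$ denotes Shannon entropy. The \emph{Ruzsa distance} between two random variables in an abelian group is
\[
d[U;V]=H(U'-V')-\tfrac12H(U)-\tfrac12H(V),
\]
where $U',V'$ are independent copies of $U,V$. It is non-negative and symmetric, it is unchanged by translating either variable, and it satisfies the triangle inequality, see \cite{R09,GMT25}.

\begin{theorem}[Green, Manners and Tao~\cite{GMT25}]\label{thm:GMT}
There is an absolute constant $\varepsilon_0>0$ with the following property. If $U,V$ take values in an abelian group and $d[U;V]\leq\varepsilon_0$, then the uniform distribution $W$ on some finite subgroup satisfies $d[V;W]\leq12\,d[U;V]$.
\end{theorem}

Write $[U]_m$ for the reduction of an integer random variable $U$ modulo $m$. The next lemma is a form of the fibring inequality used in~\cite{GMT25}.

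\begin{lemma}\label{lem:fibre}
Let $U,V$ be independent integer random variables and let $1=m_0\mid m_1\mid\dots\mid m_J$. Put $E_j=H\big([U+V]_{m_j}\,\big|\,[U]_{m_{j-1}},[V]_{m_{j-1}}\big)$. Then
\[
H(U+V)\geq E_1+\dots+E_J+H\big(V\,\big|\,[V]_{m_J}\big).
\]
\end{lemma}

\begin{proof}
By the chain rule,
\[
H(U+V)=\sum_{j=1}^JH\big([U+V]_{m_j}\,\big|\,[U+V]_{m_{j-1}}\big)+H\big(U+V\,\big|\,[U+V]_{m_J}\big).
\]
Further conditioning does not increase entropy. Condition the $j$-th term on $[U]_{m_{j-1}}$ and $[V]_{m_{j-1}}$, and the final term on $U$ and $[V]_{m_J}$.
\end{proof}

For a random variable $U$ in a finite abelian group $G$, put $D(U)=\log|G|-H(U)\geq0$. The following is an instance of the contraction of relative entropy under Markov kernels~\cite{CIRRSZ93}. We include the short proof.

\begin{lemma}\label{lem:contract}
Independent random variables $U,V$ in $G$ satisfy $D(U+V)\leq D(U)\sqrt{2D(V)}$.
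\end{lemma}

\begin{proof}
By Pinsker's inequality, $\tau=\sum_{v}\big|\PP(V=v)-1/|G|\big|$ is at most $\sqrt{2D(V)}$. For a real function $g$ on $G$, let $\langle g\rangle$ be its mean, $g_+$ its positive part, and $Tg(x)=\EE\,g(x-V)$. If $\langle g\rangle=0$, then $Tg(x)=\sum_v(\PP(V=v)-1/|G|)\,g(x-v)$. Hence $\langle|Tg|\rangle\leq\tau\langle|g|\rangle$, or equivalently
\begin{equation}\label{eq:plus}
\langle(Tg)_+\rangle\leq\tau\langle g_+\rangle .
\end{equation}
This also holds if $\langle g\rangle<0$, as $g$ then lies below a function of mean zero with the same positive part.

Let $f(x)=|G|\,\PP(U=x)$ and, for $y\geq 0$,
\[
\phi(y)=y\log y-y+1=\int_0^1(t-y)_+\frac{dt}{t}+\int_1^\infty(y-t)_+\frac{dt}{t}.
\]
Then $D(U)=\langle\phi(f)\rangle$ and $D(U+V)=\langle\phi(Tf)\rangle$. Apply \eqref{eq:plus} to $t-f$ for $t<1$ and to $f-t$ for $t>1$, and integrate.
\end{proof}

\subsection{The Choice of a Modulus}

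Let $X$ and $X'$ be independent and uniform on $A$. For $m\mid m'$ put
\[
h(m)=H([X]_m)\qquad\text{and}\qquad\Delta(m,m')=\log(m'/m)-h(m')+h(m).
\]
The quantity $\Delta$ is non-negative and additive along chains of divisors. We first find a block of consecutive scales on which $X$ is nearly uniform.

\begin{lemma}\label{lem:window}
Assume \eqref{eq:hyp} and let $b=802$. There is an integer $g\geq1$ with $\Delta(g,gq^b)\leq1/32$ and $h(gq^b)\leq\frac12\log n$.
\end{lemma}

\begin{proof}
We have $d[X;-kX]=H(X+kX')-\log n\leq\log(q+2)\leq2\log q$, so $d[X;X]\leq4\log q$. Let $\delta=\min(\varepsilon_0,1/832)$ and $J=\lceil4\delta^{-1}\log q\rceil$. As $C$ is large, $2bJ\log q\leq\frac12\log n$.

We construct a chain $1=m_0\mid m_1\mid\dots\mid m_J$. The passage from $m_{j-1}$ to $m_j$ has one stage for each prime power $p^e$ exactly dividing $q^b$. In this stage we multiply the current modulus repeatedly by $p$, stopping as soon as $h$ has grown by at least $e\log p$ since the stage began. The growth during the stage is then at most $(e+1)\log p\leq2e\log p$. Thus $h$ never exceeds $2bJ\log q\leq\frac12\log n$. Since $h(m)=\log n$ for all large $m$, every stage terminates.

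Fix $j$. For a class $\xi$ modulo $m_{j-1}$, let $X_\xi$ be $[X]_{m_j}$ conditioned on $[X]_{m_{j-1}}=\xi$, translated so as to lie in $m_{j-1}\ZZ/m_j\ZZ$. Take $U=X$ and $V=-X'$ in Lemma~\ref{lem:fibre}. If $\xi,\zeta$ are independent copies of $[X]_{m_{j-1}}$, then
\[
\EE_{\xi,\zeta}\,d[X_\xi;X_\zeta]=E_j-h(m_j)+h(m_{j-1}).
\]
By the lemma, these $J$ quantities sum to at most $d[X;X]$. Choose $j$ for which the quantity is at most $\delta$, and write $m=m_{j-1}$ and $m'=m_j$.

Fix $\zeta$ with $\EE_\xi\,d[X_\xi;X_\zeta]\leq\delta$. Some $\xi$ has $d[X_\xi;X_\zeta]\leq\delta$, so Theorem~\ref{thm:GMT} gives $g$ with $m\mid g\mid m'$ such that the uniform distribution $W$ on $g\ZZ/m'\ZZ$ satisfies $d[X_\zeta;W]\leq12\delta$. By the triangle inequality, $\EE_\xi\,d[X_\xi;W]\leq13\delta$. Now
\[
d[X_\xi;W]=H([X_\xi]_g)+\tfrac12\log(m'/g)-\tfrac12H(X_\xi).
\]
Averaging over $\xi$ and doubling, we obtain
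\begin{equation}\label{eq:window}
\big(h(g)-h(m)\big)+\Delta(g,m')\leq26\delta\leq1/32 .
\end{equation}

It remains to show that $q^b$ divides $m'/g$. Let $p^e$ divide $q^b$ exactly, and let $p^f$ divide $m'/g$ exactly. Suppose that the stage of $p$ between $m$ and $m'$ led from the modulus $u$ to $u'$. Then $m\mid u$, and once $[X]_u$ and $[X]_g$ are known there are at most $p^f$ possible values of $[X]_{u'}$. By \eqref{eq:window},
\[
e\log p\leq h(u')-h(u)\leq H\big([X]_g\,\big|\,[X]_m\big)+f\log p\leq\tfrac1{32}+f\log p .
\]
Hence $f\geq e$, as required.
\end{proof}

An error of $1/32$ is far too large for us, since missing one class out of $q$ costs only about $1/q$ in entropy. However, non-uniformity at any interior scale of the block increases $H(X+kX')$, and \eqref{eq:hyp} leaves room for an increase of only $2/q$. This leads to the key statement of this section.

For a residue class $\zeta$ modulo $m$, let $A_\zeta=A\cap\zeta$, and let $\nu(\zeta)\leq q$ be the number of classes modulo $qm$ that meet $A_\zeta$.

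\begin{proposition}\label{prop:modulus}
Assume \eqref{eq:hyp}. There is a positive multiple $m$ of $q$ such that
\[
\sum_{\zeta\in\ZZ/m\ZZ}\nu(\zeta)\,|A_\zeta|\geq(q-c)\,n\qquad\text{and}\qquad\max_{\zeta\in\ZZ/m\ZZ}|A_\zeta|\geq\sqrt n .
\]
\end{proposition}

\begin{proof}
Take $b$ and $g$ from Lemma~\ref{lem:window}, and put $\varepsilon_j=\Delta(gq^{j-1},gq^j)\leq1/32$ for $1\leq j\leq b$. Apply Lemma~\ref{lem:fibre} to $U=X$ and $V=kX'$, with $m_j=gq^j$ for $1\leq j\leq b$. Clearly $E_1\geq h(gq)$.

Note that $[V]_{gq^j}$ and $[X']_{gq^{j-1}}$ determine each other. Let $2\leq j\leq b$. Given their classes modulo $gq^{j-1}$, the variables $[U]_{gq^j}$ and $[V]_{gq^j}$ are independent and lie in cosets of a group of order $q$. The mean values of $D$ for them are $\varepsilon_j$ and $\varepsilon_{j-1}$. The two classes are independent too, so Lemma~\ref{lem:contract}, used in either order, and the concavity of the square root give
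\[
E_j\geq\log q-\tfrac14\min(\varepsilon_{j-1},\varepsilon_j).
\]
With $\sigma=\varepsilon_2+\dots+\varepsilon_{b-1}$ it follows that $E_2+\dots+E_b\geq(b-1)\log q-\sigma/2$. Finally,
\[
H\big(V\,\big|\,[V]_{gq^b}\big)=\log n-h(gq^{b-1})=\log n-h(gq)-(b-2)\log q+\sigma .
\]
Adding up, we find that
\[
\log\big((q+2)n\big)\geq H(X+kX')\geq\log n+\log q+\sigma/2 .
\]
Thus $\sigma\leq4/q$, and $\varepsilon_j\leq4/(800q)=c/q$ for some $2\leq j\leq b-1$.

Let $m=gq^{j-1}$. Then $\EE\log\nu([X]_m)\geq h(qm)-h(m)\geq\log q-c/q$, and Jensen's inequality gives $\EE\,\nu([X]_m)\geq qe^{-c/q}\geq q-c$. This is the first claim. The second follows from $\log(n/\max_\zeta|A_\zeta|)\leq h(m)\leq\frac12\log n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cover}}\label{sec:proof}

We start with Theorem~\ref{thm:cover}. Let $A$ be in normal form and satisfy \eqref{eq:hyp}. Put $L=\max(A)$ and let $R\subset\{0,\dots,q-1\}$ be the set of residues of $A$ modulo $q$, so that $|R|=r$.

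\medskip

\noindent{\bf Step 1.} \emph{The set $A$ meets at least $r(q-6c)$ classes modulo $q^2$.}

Let $m$ be given by Proposition~\ref{prop:modulus} and put $\mu=\max_\zeta|A_\zeta|\geq\sqrt n$. For this step only, translate $A$ so that $0\in A$ and $|A_0|=\mu$. We still have $\gcd(A)=1$. Let $\mA$ be the image of $A$ in $\ZZ/qm\ZZ$ and let $N=|\mA|=\sum_\zeta\nu(\zeta)$. By \eqref{eq:classes},
\[
|A+k\cdot A_0|\geq n+N(\mu-1).
\]
In particular $N\leq(q+c)n/(\mu-1)\leq cn$. Put $E=\sum_\zeta\nu(\zeta)(\mu-|A_\zeta|)\geq0$. Proposition~\ref{prop:modulus} says that $N\mu\geq(q-c)n+E$. Comparing with \eqref{eq:hyp}, we get
\begin{equation}\label{eq:budget}
E+|S\setminus(A+k\cdot A_0)|\leq3cn .
\end{equation}

Call $\zeta$ \emph{large} if $|A_\zeta|\geq\mu/2$, and let $\mB=\{k\zeta:\zeta\text{ large}\}\subset\ZZ/qm\ZZ$. Then $0\in\mB$, and $|\mB|$ is the number of large classes. Let $N'$ count the elements of $\mA$ whose class modulo $m$ is not large, and let $N''=|(\mA+\mB)\setminus\mA|$. Each element counted by $N'$ contributes at least $\mu/2$ to $E$. Each class counted by $N''$ contains at least $\mu/2$ elements of $S$ and none of $A+k\cdot A_0$. By \eqref{eq:budget},
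\begin{equation}\label{eq:few}
N'+N''\leq6cn/\mu .
\end{equation}
Also $q|\mB|\geq N-N'\geq(q-7c)n/\mu$, and therefore $N'+N''<|\mB|/2$.

Let $g$ be the greatest common divisor of $m$ and the elements of all large classes. If $g>1$, choose $a\in A$ not divisible by $g$. No element of $a+\mB$ is divisible by $g$, so each is counted by $N'$ or by $N''$. This is impossible. Hence $g=1$, which means that $\mB$ generates $q\ZZ/qm\ZZ$.

Let $K$ be the stabilizer of $\mA+\mB$. If $\mB$ met two cosets of $K$, then Theorem~\ref{thm:kneser} would give $N''\geq|\mB+K|-|K|\geq|\mB|/2$. So $\mB\subset K$, and $\mA+\mB=\mA+q\ZZ/qm\ZZ$ has $rm$ elements. Since $q\mid m$, the set $A$ meets at most $rm/q$ classes modulo $m$, whence $n/\mu\leq rm/q$. Now \eqref{eq:few} yields
\[
N=rm-N''\geq r(q-6c)\,m/q .
\]
A class modulo $q^2$ consists of $m/q$ classes modulo $qm$, and the claim follows.

\medskip

\noindent{\bf Step 2.} \emph{Choice of a class modulo $q$.}

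For $j\in R$ let $B_j=\{x\in\ZZ:j+kx\in A\}$, and let $\nu_j$ be the number of classes modulo $q$ met by $B_j$. The part of $S$ congruent to $j$ modulo $q$ is $j+k\cdot(B_j+A)$. Together with Step 1 this gives
\begin{equation}\label{eq:split}
|S|=\sum_{j\in R}|B_j+A|\qquad\text{and}\qquad\sum_{j\in R}\nu_j\geq r(q-6c).
\end{equation}
Let $M=\max_j|B_j|$, so that $rM\geq n$ and $cM\geq q$. Since $A$ has $M$ elements in one class modulo $q$, \eqref{eq:classes} shows that
\begin{equation}\label{eq:Bj}
|B_j+A|\geq|B_j|+\nu_j(M-1).
\end{equation}
Summing over $j$, we obtain $(q+c)n\geq r(q-6c)(M-1)$, and so
\begin{equation}\label{eq:rM}
(q-7c)\,rM\leq(q+c)\,n .
\end{equation}

Consider the numbers
\[
f_j=|B_j+A|-(q+1)|B_j|+q+2(q-\nu_j)M .
\]
By \eqref{eq:split} their sum is at most $cn+qr+12crM\leq14crM$. Fix $j$ with $f_j\leq14cM$, and write $B=B_j$ and $\beta=|B|$. By \eqref{eq:Bj} we have $f_j\geq q(M-\beta)+(q-\nu_j)M$. Hence $\nu_j=q$ and $\beta\geq(1-7c)M$. In other words, $B$ meets every class modulo $q$ and
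\begin{equation}\label{eq:B}
|B+A|=(q+1)\beta-q+f_j\leq(q+1)\beta-q+15c\beta .
\end{equation}

\medskip

\noindent{\bf Step 3.} \emph{A crude covering: $rL\leq(q+75c)n$.}

We first cover $B$. Let $t=\gcd(B-B)$, let $\ell=(\max(B)-\min(B))/t$, and let $\rho=\ell+1-\beta$ be the number of holes of $B$ in the shortest progression containing it. Split $B$ into its $q$ non-empty parts $B^{(u)}$ according to the residue $u$ modulo $q$. As all residues occur, $t$ is coprime to $q$. Thus each $B^{(u)}$ lies in a single class modulo $qt$, and so does $k\cdot B$. After translating and dividing by $qt$, the set $k\cdot B$ is in normal form with maximum $\ell$, while $B^{(u)}$ contains $0$ and lies in $[0,\ell/q]$.

Put $y_u=\max(|B^{(u)}|-2,0)\leq\ell/q$. Then
\[
|B^{(u)}+k\cdot B|\geq|B^{(u)}|+\beta-1+\min(\rho,y_u).
\]
This is trivial if $|B^{(u)}|=1$ and is Theorem~\ref{thm:LS} otherwise. These $q$ sumsets partition $B+k\cdot B$, and $j+B+k\cdot B\subset B+A$. Hence \eqref{eq:B} implies
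\begin{equation}\label{eq:budget2}
\sum_u\min(\rho,y_u)+\big|(B+A)\setminus(j+B+k\cdot B)\big|\leq15c\beta .
\end{equation}
We have $\min(\rho,y_u)\geq y_u\min(q\rho/\ell,1)$ and $\sum_uy_u\geq\beta-2q\geq15\beta/16$. It follows that $q\rho\leq16c\ell\leq16c(\beta+\rho)$, and so
\begin{equation}\label{eq:rho}
q\rho\leq17c\beta .
\end{equation}

We now locate the other elements of $A$. For every $a\in A$, \eqref{eq:budget2} shows that at most $15c\beta$ elements of $a+B$ lie outside $j+B+k\cdot B$. In particular $a\in j+B+k\cdot B-B$. This places all of $A$ in one class modulo $t$, so $t=1$.

Suppose that $a=\max(j+k\cdot B)+w$ with $w>0$. Then $a+x\notin j+B+k\cdot B$ for every $x\in B$ with $x>\max(B)-w$. There are at least $\min(w-\rho,\beta)$ such $x$, and so $w\leq15c\beta+\rho\leq24c\beta$. The same argument applies to the left of $j+k\cdot B$. As this set has diameter $q\ell$, we get from \eqref{eq:rho} that
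\[
L\leq q\ell+48c\beta\leq(q+65c)\beta\leq(q+65c)M .
\]
By \eqref{eq:rM}, we conclude that
\[
rL\leq\frac{(q+65c)(q+c)}{q-7c}\,n\leq(q+75c)\,n .
\]

\medskip

\noindent{\bf Step 4.} \emph{Reduction modulo $L$.}

Let $P=(R+q\ZZ)\cap[0,L]$. Then $A\subset P$ and $n\leq|P|\leq rL/q+r$. By Step 3,
\begin{equation}\label{eq:holes}
|P\setminus A|\leq\frac{75cn}{q}+r\leq\frac{3n}{8q}+q .
\end{equation}

We claim that for every $i\in R$ the set $B_i+A$ meets every class $z$ modulo $L$. The set $I=\{x\in\ZZ:i+kx\in P\}$ is an interval with $L/q-1\leq|I|\leq L$. For $x\in I$ let $\pi(x)\in[0,L-1]$ be the representative of $z-x$. The map $\pi$ is injective and its image is a union of at most two intervals. Hence the number of $x\in I$ with $\pi(x)\in P$ is at least
\[
r\Big(\frac{|I|}{q}-2\Big)\geq\frac{rL}{q^2}-1-2q\geq\frac nq-3q>2|P\setminus A|,
\]
where the last inequality follows from \eqref{eq:holes} and $n>20q^2$. At most $|P\setminus A|$ of these $x$ lie outside $B_i$, and at most $|P\setminus A|$ of them have $\pi(x)\notin A$. For any other one, $x+\pi(x)$ is an element of $B_i+A$ in the class $z$. This proves the claim.

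Since $0,L\in A$, both $B_i$ and $B_i+L$ are contained in $B_i+A$. So no element of $B_i+L$ is the least element of $B_i+A$ in its class modulo $L$. By the claim, $|B_i+A|\geq L+|B_i|$. Summing over $i\in R$ in \eqref{eq:split} gives $|S|\geq n+rL$, and Theorem~\ref{thm:cover} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\leq r\leq q$ write $n-1=a_rr+b_r$. Let $T_r$ consist of the $n$ smallest non-negative elements of $\{0,\dots,r-1\}+q\ZZ$. Its maximum is $L_r=a_rq+b_r$. The set $T_r+k\cdot T_r$ lies in the same $r$ classes modulo $q$, and in $[0,(q+1)L_r]$ or $[-qL_r,L_r]$ according to the sign of $k$. Therefore
\begin{equation}\label{eq:Tr}
|T_r+k\cdot T_r|\leq n+rL_r=(q+1)n-q-(q-r)b_r .
\end{equation}

Conversely, let $A$ be a set of $n$ integers in normal form with $|S|\leq(q+1)n$, meeting $r$ classes modulo $q$. At most $a_rr$ of its elements are smaller than $a_rq$, so $\max(A)\geq L_r$. Theorem~\ref{thm:cover} gives $|S|\geq n+r\max(A)\geq n+rL_r$. Together with \eqref{eq:Tr} this proves \eqref{eq:exact}. Inequality \eqref{eq:main} follows because
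\[
q+(q-r)b_r\leq q+(q-r)(r-1)=r(q+1-r)\leq\lfloor(q+1)^2/4\rfloor .
\]

If $A$ attains equality in \eqref{eq:main}, then $\max(A)=L_r$, the number $r$ is one of the two stated values, and either $b_r=r-1$ or $r=q$. From $\max(A)=L_r$ we see that $A$ contains all integers in $[a_rq,L_r]$ and exactly $a_rr$ smaller ones. If $b_r=r-1$, this forces $A=\{0,\dots,r-1\}+q\cdot\{0,\dots,a_r\}$. If $r=q$, then $q=2$ and $A$ is an interval, which is an affine image of the listed set with $r=1$. Finally, the listed sets do attain equality, by \eqref{eq:Tr}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Two examples show the limits of our statements. The first concerns the size of $A$. It is of the kind used by Konyagin and {\L}aba~\cite{KL06} and by Balog and Shakan~\cite{BS14}.

\begin{example}\label{ex:threshold}
Let $q$ be large, $s=\lfloor\sqrt q\rfloor$ and $t=\lfloor\frac12\log_2q\rfloor$. The set $A=\{\sum_{i=0}^{t-1}x_ik^i:0\leq x_i<s\}$ has $s^t$ elements, so $\log|A|\sim\log^2q/(4\log2)$. However,
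\[
|A+k\cdot A|\leq s^2(2s)^{t-1}\leq q|A|/2,
\]
so $A$ violates \eqref{eq:main}.
\end{example}

The second shows that the absolute constant $1.005$ in Theorem~\ref{thm:cover} cannot be raised beyond $3/2$. We do not know its optimal value.

\begin{example}
Let $q\geq3$ and let $L$ be a large multiple of $q^2$. Let $A$ consist of the integers in $[0,L]$ that are congruent to $0$ or $1$ modulo $q$ but not to $k$ or $2k$ modulo $q^2$. Then $r=2$ and $|A|\sim(2q-2)L/q^2$. The set $S$ avoids the class of $2k$ modulo $q^2$, so $|S|\leq(2q-1)(q+1)L/q^2+1$. Thus $|S|<|A|+2L$, although
\[
|S|\leq\Big(q+1+\frac{q+1}{2q-2}+o(1)\Big)|A|\qquad\text{as }L\to\infty .
\]
\end{example}

As Fiz Pontiveros~\cite{FP13} observed, rectification carries bounds for sums of dilates over to sparse sets modulo a prime. In our case it gives the exact constant.

\begin{corollary}
For every $k$ with $q=|k|\geq2$ there is $\alpha>0$ such that, if $p$ is prime and $\mA\subset\ZZ/p\ZZ$ satisfies $\exp(C\log^2q)\leq|\mA|\leq\alpha p$, then $|\mA+k\cdot\mA|\geq(q+1)|\mA|-\lfloor(q+1)^2/4\rfloor$.
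\end{corollary}

\begin{proof}
We may assume that $p>q$ and $|\mA+k\cdot\mA|\leq(q+1)|\mA|$. Ruzsa's triangle inequality then gives $|\mA-\mA|\leq(q+1)^2|\mA|$. Green and Ruzsa~\cite{GR06} showed that a set with $|\mA-\mA|\leq K|\mA|$ is Freiman isomorphic of order $s$ to a set of integers whenever $|\mA|/p$ is small enough in terms of $K$ and $s$. An isomorphism of order $q+1$ preserves $|\mA+k\cdot\mA|$, so Theorem~\ref{thm:main} applies.
\end{proof}

Our proof relies on one of the two coefficients being $1$, most visibly in \eqref{eq:split}. It would be interesting to find the exact minimum of $|k_1\cdot A+k_2\cdot A|$ for arbitrary coprime $k_1,k_2$ and large $|A|$.

\begin{thebibliography}{99}

\bibitem{BS14} A.~Balog and G.~Shakan. On the sum of dilations of a set. {\em Acta Arith.}, 164:153--162, 2014.

\bibitem{B08} B.~Bukh. Sums of dilates. {\em Combin. Probab. Comput.}, 17:627--639, 2008.

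\bibitem{CSS20} P.~Candela, O.~Serra, and C.~Spiegel. A step beyond Freiman's theorem for set addition modulo a prime. {\em J. Th\'eor. Nombres Bordeaux}, 32:275--289, 2020.

\bibitem{CHS09} J.~Cilleruelo, Y.~O. Hamidoune, and O.~Serra. On sums of dilates. {\em Combin. Probab. Comput.}, 18:871--880, 2009.

\bibitem{CSV10} J.~Cilleruelo, M.~Silva, and C.~Vinuesa. A sumset problem. {\em J. Comb. Number Theory}, 2:79--89, 2010.

\bibitem{CIRRSZ93} J.~E. Cohen, Y.~Iwasa, Gh.~Rautu, M.~B. Ruskai, E.~Seneta, and Gh.~Zbaganu. Relative entropy under mappings by stochastic matrices. {\em Linear Algebra Appl.}, 179:211--235, 1993.

\bibitem{CL22} D.~Conlon and J.~Lim. Sums of linear transformations. arXiv:2203.09827, 2022.

\bibitem{CL25} D.~Conlon and J.~Lim. Sums of algebraic dilates. arXiv:2508.18586, 2025.

\bibitem{DCS14} S.-S. Du, H.-Q. Cao, and Z.-W. Sun. On a sumset problem for integers. {\em Electron. J. Combin.}, 21(1), 2014. arXiv:1011.5438.

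\bibitem{FP13} G.~Fiz Pontiveros. Sums of dilates in $\ZZ_p$. {\em Combin. Probab. Comput.}, 22:282--293, 2013.

\bibitem{FHLMS14} G.~A. Freiman, M.~Herzog, P.~Longobardi, M.~Maj, and Y.~V. Stanchescu. Direct and inverse problems in additive number theory and in non-abelian group theory. {\em European J. Combin.}, 40:42--54, 2014.

\bibitem{GMT25} B.~Green, F.~Manners, and T.~Tao. Sumsets and entropy revisited. {\em Random Structures Algorithms}, 66, 2025. arXiv:2306.13403.

\bibitem{GR06} B.~Green and I.~Z. Ruzsa. Sets with small sumset and rectification. {\em Bull. London Math. Soc.}, 38:43--52, 2006.

\bibitem{HP02} Y.~O. Hamidoune and A.~Plagne. A generalization of Freiman's $3k-3$ theorem. {\em Acta Arith.}, 103:147--156, 2002.

\bibitem{K53} M.~Kneser. Absch\"atzung der asymptotischen Dichte von Summenmengen. {\em Math. Z.}, 58:459--484, 1953.

\bibitem{KL06} S.~Konyagin and I.~{\L}aba. Distance sets of well-distributed planar sets for polygonal norms. {\em Israel J. Math.}, 152:157--179, 2006.

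\bibitem{LS95} V.~F. Lev and P.~Y. Smeliansky. On addition of two distinct sets of integers. {\em Acta Arith.}, 70:85--91, 1995.

\bibitem{N08} M.~B. Nathanson. Inverse problems for linear forms over finite sets of integers. {\em J. Ramanujan Math. Soc.}, 23:151--165, 2008.

\bibitem{R09} I.~Z. Ruzsa. Sumsets and entropy. {\em Random Structures Algorithms}, 34:1--10, 2009.

\bibitem{Y26} X.-H. Yan. Sums of several linear transformations. arXiv:2612.05519, 2026.

\end{thebibliography}

\end{document}
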